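\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\U}{U_{0,r}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{introconj}{Theorem \ref{conjugacy}}
\newtheorem*{introstruct}{Theorem \ref{structure}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A fixed point proof of the conjugacy of\\
Sylow $U_{0,r}$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Much of the work on the Cherlin--Zilber conjecture imitates finite group
theory, and so needs a substitute for Sylow subgroups when there is no
torsion. Burdges supplied one. For each integer $r\geq 1$ he defined a class
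of connected groups of finite Morley rank, the $\U$-groups \cite{Bu04}, and he
called the maximal nilpotent $\U$-subgroups of a group its \emph{Sylow
$\U$-subgroups}. They are used in the analysis of minimal simple groups
\cite{BCJ,ABF}, and the surrounding theory is surveyed in \cite{FJ}. This note
gives a short proof of his conjugacy theorem, which is the main result of
\cite{Bu06} and goes back to his thesis \cite[Theorem 4.16]{BuPhd}.

\begin{introconj}
In a connected solvable group of finite Morley rank, any two Sylow
$\U$-subgroups are conjugate.
\end{introconj}

The proof in \cite{Bu06} adapts Wagner's treatment of Carter subgroups
\cite{Wag}. It factors out a minimal normal subgroup, and must therefore show
that Sylow $\U$-subgroups stay Sylow in the quotient. For this they are
characterized by the equation $\U(N(S))=S$, using a normalizer condition for
$\U$-groups and a nilpotence criterion. The criterion in turn depends on a
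central decomposition of nilpotent groups, a result on commutators, and an
analysis of the Frattini subgroup. Wagner's theorem on the conjugacy of
complements completes the argument. A second route, due to Fr\'econ and
sketched in \cite[\S5]{Bu06}, relies on his theory of generalized
centralizers, abnormal subgroups and Carter subgroups \cite{Fre}.

We use none of these results. Our induction passes to a \emph{subgroup}, where
maximality is inherited for free. We may assume that the ambient group is a
non-nilpotent $\U$-group. It then acts transitively on an affine line, and
every nilpotent $\U$-subgroup fixes a point. So any two Sylow $\U$-subgroups
can be conjugated into the same point stabilizer, which has smaller rank.

Section \ref{sec:unip} contains the definitions and two elementary lemmas from
\cite{Bu04}, with proofs. Section \ref{sec:affine} constructs the affine line,
and \S\ref{sec:sylow} gives the fixed point argument. Beyond the basic
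properties of rank and connectedness, the proof quotes three textbook results
(Facts \ref{additive}, \ref{derived} and \ref{field}), all of which also
underlie the original proof. We finish by deducing Burdges' description of the
Sylow $\U$-subgroups, in the following form.

\begin{introstruct}
Suppose $H$ is a connected solvable group of finite Morley rank and $Q$ is a
definable nilpotent subgroup with $H=H'Q$. The Sylow $\U$-subgroups of $H$ are
exactly the groups $\U(H')\,\U(Q^h)$ with $h\in H$.
\end{introstruct}

\noindent
Any Carter subgroup may be taken for $Q$, which gives the statement in
\cite{Bu06}.

\section{Unipotence}\label{sec:unip}

We work in a fixed structure of finite Morley rank, and ``definable'' includes
``interpretable''. We use freely the descending chain condition, the
additivity of rank, and the fact that an element of a connected group with
finitely many conjugates is central. By Zilber's indecomposability theorem,
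derived subgroups of definable groups are definable, and any family of
definable connected subgroups generates a definable connected subgroup. See
\cite[Chapters 4 and 5]{BN} for this background. We write $x^y=y^{-1}xy$ and
$[x,y]=x^{-1}x^y$. The smallest definable subgroup containing $x$ is denoted
by $d(x)$; it is abelian.

Fix an integer $r\geq1$. A nontrivial definable connected abelian group $A$ is
\emph{indecomposable} if it is not the sum of two proper definable subgroups.
It then has a largest proper definable connected subgroup $J(A)$. For brevity,
call such an $A$ an \emph{$r$-block} if $A/J(A)$ is torsion-free of rank $r$.
(Connectedness of $A$ is required in \cite{Bu04} but not in \cite{Bu06}. The
$r$-blocks are the same either way, since $J(A)$ is connected and so is every
torsion-free abelian group of finite Morley rank.)

For a definable group $G$, let $\U(G)$ be the subgroup generated by the
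$r$-blocks contained in $G$. It is definable, connected and normal. If
$\U(G)=G$, then $G$ is a \emph{$\U$-group}. In particular $\U(G)$ is always a
$\U$-group, and it contains every $\U$-subgroup of $G$.

\begin{lemma}[{\cite[Lemma 2.11]{Bu04}}]\label{hom}
If $f\colon G\to L$ is a surjective definable homomorphism, then
$f(\U(G))=\U(L)$.
\end{lemma}

\begin{proof}
A definable abelian group $A$ is an $r$-block if and only if
\begin{equation}\label{block}
\begin{gathered}
\text{$A$ has a largest proper definable subgroup $J$,}\\
\text{and $A/J$ is torsion-free of rank $r$.}
\end{gathered}
\end{equation}
Indeed, a proper definable subgroup of an $r$-block $A$ has finite, hence
trivial, image in $A/J(A)$. Conversely, assume \eqref{block}. For $n\geq1$ we
have $nA\not\leq J$, so $A$ is divisible. So is $J$, because $A/J$ is
torsion-free. Thus $A$ and $J$ are connected, $A$ is indecomposable, and
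$J=J(A)$.

If $A\leq G$ is an $r$-block with $f(A)\neq1$, then $A\cap\ker f\leq J(A)$, so
$f(A)$ satisfies \eqref{block}. This gives $f(\U(G))\leq\U(L)$.

Now let $B\leq L$ be an $r$-block, and pick $x\in G$ with
$f(x)\in B\setminus J(B)$. Then $f(d(x))=B$. Take a minimal definable subgroup
$A\leq d(x)$ with $f(A)=B$. Its proper definable subgroups all map into
$J(B)$, so $A$ satisfies \eqref{block} with $J=A\cap f^{-1}(J(B))$. Hence
$B\leq f(\U(G))$.
\end{proof}

The second lemma says that $r$-blocks cannot occur in both the additive and
the multiplicative group of a field. It rests on the following fact.

\begin{fact}[{\cite[Corollary 3.3]{Po}}]\label{additive}
The additive group of a field of finite Morley rank and characteristic zero
has no proper nontrivial definable subgroup.
\end{fact}

\begin{lemma}[{from the proof of \cite[Theorem 2.16]{Bu04}}]\label{coprime}
If $K$ is a definable algebraically closed field, then $\U(K_+)=1$ or
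$\U(K^*)=1$.
\end{lemma}

\begin{proof}
Suppose $A\leq K_+$ and $B\leq K^*$ are $r$-blocks. Since $A/J(A)$ is
torsion-free, $K$ has characteristic zero. Fact \ref{additive} gives $A=K_+$
and $J(A)=0$, so $\rk(K^*)=\rk(K)=r=\rk(B/J(B))$. As $K^*$ and $J(B)$ are
connected, this forces $B=K^*$ and $J(B)=1$. So $K^*$ is torsion-free,
although it contains $-1$.
\end{proof}

\section{An affine quotient}\label{sec:affine}

This section makes no use of unipotence. For a field $K$ and a subgroup
$T\leq K^*$, we identify $K_+\rtimes T$ with the group of permutations
$x\mapsto tx+b$ of $K$, where $t\in T$ and $b\in K$.

\begin{proposition}\label{affine}
Every connected solvable non-nilpotent group $H$ of finite Morley rank has a
definable homomorphism onto a group $K_+\rtimes T$, where $K$ is a definable
algebraically closed field and $T$ is a nontrivial definable subgroup of
$K^*$.
\end{proposition}

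The proof needs two standard theorems on solvable groups.

\begin{fact}[{\cite[Corollary 9.9]{BN}}]\label{derived}
The derived subgroup of a connected solvable group of finite Morley rank is
nilpotent.
\end{fact}

\begin{fact}[{Zilber's field theorem, \cite[Theorem 9.1]{BN}}]\label{field}
Let $A$ and $T$ be infinite definable abelian groups, with $T$ acting
definably and faithfully on $A$ by automorphisms. Assume that no proper
infinite definable subgroup of $A$ is $T$-invariant. Then there are a
definable algebraically closed field $K$, a definable isomorphism
$A\cong K_+$ and a definable embedding $T\hookrightarrow K^*$ under which the
action becomes multiplication.
\end{fact}

\begin{proof}[Proof of Proposition \ref{affine}]
Replace $H$ by a non-nilpotent definable quotient of least rank. Since
$H/Z(H)$ is not nilpotent, $Z(H)$ is finite. An element which is central
modulo $Z(H)$ then has finitely many conjugates, and so is central. After
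factoring out $Z(H)$, we may therefore assume also that $Z(H)=1$.

By Fact \ref{derived}, $Z(H')\neq1$. Choose a minimal nontrivial definable
normal subgroup $A$ of $H$ inside $Z(H')$. It is not central in $H$, so it is
infinite, and hence $H/A$ is nilpotent. The group $T=H/C_H(A)$ is nontrivial,
connected and abelian. By Fact \ref{field} we may identify $A$ with $K_+$ and
$T$ with a subgroup of $K^*$.

Fix $g\in H\setminus C_H(A)$. It acts on $A$ as a scalar $\lambda\neq1$, so
the map $a\mapsto[g,a]$, which is multiplication by $1-\lambda$, is a
bijection of $A$. Thus $C_A(g)=1$. Moreover, for $x\in H$,
\begin{equation}\label{lift}
\text{if $[g,x]\in A$, then the coset $xA$ meets $C_H(g)$.}
\end{equation}
Indeed $[g,x]=[g,a]$ for some $a\in A$, and then $xa^{-1}$ centralizes $g$.

We claim that $C_H(A)=A$. Otherwise $C_H(A)/A$ is a nontrivial normal subgroup
of the nilpotent group $H/A$, so it contains a nontrivial element $zA$ of
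$Z(H/A)$. By \eqref{lift} we may choose $z$ to commute with $g$. Then
$C=C_H(z)$ contains both $A$ and $g$. If $h\in N_H(C)$, then
$g\in C^h=C_H(z^h)$, so
\[ [z,h]=z^{-1}z^h\in C_A(g)=1, \]
and $h\in C$. Thus $C/A$ is self-normalizing in the nilpotent group $H/A$. It
follows that $C=H$, so $z\in Z(H)=1$, a contradiction.

Hence $H/A=T$ is abelian, and \eqref{lift} applies to every $x\in H$.
Therefore $H=A\rtimes C_H(g)\cong K_+\rtimes T$.
\end{proof}

\section{Sylow \texorpdfstring{$\U$}{U(0,r)}-subgroups}\label{sec:sylow}

\begin{definition}[\cite{Bu06}]
A \emph{Sylow $\U$-subgroup} of a group of finite Morley rank is a subgroup
which is maximal among its definable nilpotent $\U$-subgroups.
\end{definition}

Since $\U$-groups are connected, rank increases along any strictly increasing
chain of them. So every nilpotent $\U$-subgroup lies in a Sylow $\U$-subgroup.

\begin{theorem}[Burdges]\label{conjugacy}
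In a connected solvable group of finite Morley rank, any two Sylow
$\U$-subgroups are conjugate.
\end{theorem}

\begin{proof}
Let $S_1$ and $S_2$ be Sylow $\U$-subgroups of such a group $H$. We argue by
induction on $\rk(H)$. Both lie in $\U(H)$, so we may assume that $H=\U(H)$.
If $H$ is nilpotent, then $S_1=H=S_2$. Otherwise Proposition \ref{affine}
gives a definable surjective homomorphism $f\colon H\to K_+\rtimes T$, through
which $H$ acts transitively on $K$. As a quotient of $H$, the nontrivial group
$T\leq K^*$ is a $\U$-group by Lemma \ref{hom}. Hence $\U(K_+)=1$ by Lemma
\ref{coprime}.

Each $S_i$ fixes a point of $K$. This is clear if $f(S_i)=1$, so suppose not,
and take a nontrivial central element $z$ of the nilpotent group $f(S_i)$. By
Lemma \ref{hom}, $f(S_i)$ is a $\U$-group, so it is not contained in the
translation group $K_+$. A nontrivial translation commutes only with
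translations, so $z$ is not a translation. Therefore $z$ has exactly one fixed
point. Since $f(S_i)$ centralizes $z$, it fixes that point.

By transitivity, we may replace $S_1$ and $S_2$ by conjugates lying in the
stabilizer $M$ of $0$. Being connected, they lie in $M^\circ$, and they are
Sylow $\U$-subgroups of that group. Since
$\rk(M^\circ)=\rk(H)-\rk(K)<\rk(H)$, they are conjugate by induction.
\end{proof}

The case of Burdges' nilpotence criterion that enters his proof of conjugacy
now becomes a consequence of it.

\begin{corollary}\label{normal}
In a connected solvable group of finite Morley rank, a normal nilpotent
$\U$-subgroup $N$ lies in every Sylow $\U$-subgroup. In particular, $NR$ is
nilpotent for every nilpotent $\U$-subgroup $R$.
\end{corollary}

\begin{proof}
The normal subgroup $N$ lies in one Sylow $\U$-subgroup, hence by Theorem
\ref{conjugacy} in all of them, including one that contains $R$.
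\end{proof}

This leads quickly to the explicit form of the Sylow $\U$-subgroups. The first
paragraph of the proof follows \cite{Bu06}. The second replaces the generation
theorem used there by another application of Lemma \ref{hom}.

\begin{theorem}[{compare \cite[\S5]{Bu06}}]\label{structure}
Suppose $H$ is a connected solvable group of finite Morley rank and $Q$ is a
definable nilpotent subgroup with $H=H'Q$. The Sylow $\U$-subgroups of $H$ are
exactly the groups $\U(H')\,\U(Q^h)$ with $h\in H$.
\end{theorem}

\begin{proof}
Put $D=\U(H')\,\U(Q)$, and let $S$ be a Sylow $\U$-subgroup containing
$\U(Q)$. By Fact \ref{derived} and Corollary \ref{normal}, $D\leq S$. By
Theorem \ref{conjugacy} it suffices to show that $D=S$. Lemma \ref{hom} shows
that $\U(Q)$ maps onto $\U(H/H')$, which contains the image of $S$. Thus
$S\leq H'\,\U(Q)$, and so $S=(S\cap H')\,\U(Q)$.

It follows that $S\cap H'$ maps onto $S/DS'$. By Lemma \ref{hom}, this
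quotient of $S$ is a $\U$-group, and is therefore the image of
$\U(S\cap H')$. But $\U(S\cap H')\leq D$, so $S=DS'$. A nilpotent group has no
proper subgroup supplementing its derived subgroup. Hence $S=D$.
\end{proof}

Burdges states this result for a \emph{Carter subgroup} $Q$, that is, a
self-normalizing nilpotent subgroup. In a connected solvable group $H$ of
finite Morley rank, Carter subgroups exist, are definable, and satisfy $H=H'Q$
(see \cite[\S5.5]{Wag} and \cite[Corollaire 5.20]{Fre}). So Theorem
\ref{structure} contains his statement. Carter theory is needed only for this
translation.

\section*{Acknowledgments}

The definitions, both theorems, and Lemmas \ref{hom} and \ref{coprime} are due
to Burdges, and the proofs of the two lemmas are condensed from his.
Proposition \ref{affine} belongs to the classical structure theory of solvable
groups of finite Morley rank developed by Zilber and Nesin (compare
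\cite[Chapter 9]{BN} and \cite{EN}), and I claim no novelty for its statement.
Deriving conjugacy from a fixed point is the familiar pattern of Sylow's
theorem and of Borel's theorem for algebraic groups. The contribution of this
note is to apply that pattern to the affine quotient, which makes the
structure theory of nilpotent $\U$-groups unnecessary for conjugacy.

\small
\begin{thebibliography}{BuPhd}

\bibitem[ABF]{ABF}
T.~Alt{\i}nel, J.~Burdges and O.~Fr\'econ.
A Jordan decomposition for groups of finite Morley rank.
arXiv:1009.3160.

\bibitem[BN]{BN}
A.~Borovik and A.~Nesin.
\emph{Groups of Finite Morley Rank}.
Oxford Logic Guides 26, Oxford University Press, 1994.

\bibitem[Bu04]{Bu04}
J.~Burdges.
A signalizer functor theorem for groups of finite Morley rank.
\emph{J. Algebra} 274 (2004), 215--229. arXiv:math/0308049.

\bibitem[BuPhd]{BuPhd}
J.~Burdges.
\emph{Simple Groups of Finite Morley Rank of Odd and Degenerate Type}.
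PhD thesis, Rutgers University, 2004.

\bibitem[Bu06]{Bu06}
J.~Burdges.
Sylow theory for $p=0$ in solvable groups of finite Morley rank.
\emph{J. Group Theory} 9 (2006), 467--481.
Section numbers refer to arXiv:0711.4148.

\bibitem[BCJ]{BCJ}
J.~Burdges, G.~Cherlin and E.~Jaligot.
Minimal connected simple groups of finite Morley rank with strongly embedded
subgroups.
\emph{J. Algebra} 314 (2007), 581--612.

\bibitem[EN]{EN}
K.~Enochs and A.~Nesin.
On $2$-step solvable groups of finite Morley rank.
\emph{Proc. Amer. Math. Soc.} 110 (1990), 479--489.

\bibitem[Fr]{Fre}
O.~Fr\'econ.
Sous-groupes anormaux dans les groupes de rang de Morley fini r\'esolubles.
\emph{J. Algebra} 229 (2000), 118--152.

\bibitem[FJ]{FJ}
O.~Fr\'econ and E.~Jaligot.
Conjugacy in groups of finite Morley rank.
In \emph{Model Theory with Applications to Algebra and Analysis}, Vol.~2,
Cambridge University Press, 2008.

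\bibitem[Po]{Po}
B.~Poizat.
\emph{Stable Groups}.
Mathematical Surveys and Monographs 87, American Mathematical Society, 2001.

\bibitem[Wa]{Wag}
F.~O.~Wagner.
\emph{Stable Groups}.
London Mathematical Society Lecture Note Series 240, Cambridge University
Press, 1997.

\end{thebibliography}

\end{document}
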